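# EPR line shapes of interacting single-molecule magnets beyond the moment method, and the sign of the exchange coupling in Fe₈

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate electron paramagnetic resonance (EPR) line shapes for crystals of single-molecule magnets, with the field swept along the easy axis. The distribution in the anisotropy parameter $D$ is treated together with the dipolar and exchange interactions. Earlier theory supplies two moments of each line. We obtain the whole line through second order in the interactions, with an error bound uniform in the size and shape of the crystal. The position and width returned by a Gaussian fit differ from the moments by explicit factors. For a nearly polarized crystal we obtain excited-state lines to all orders in the interactions. We also give the first thermal correction to the centroid. For Fe₈, the reported shifts are incompatible with the ferromagnetic exchange inferred previously, and within the same model they require antiferromagnetic exchange. Rare resonant neighbors drop out of the fitted width, which by our estimate explains why the fitted dipolar sum of Fe₈ is five times too small.

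## I. Introduction

The molecules in crystals of Fe₈ and Mn₁₂-acetate carry a spin $S=10$ with strong easy-axis anisotropy. Their EPR spectra show a separate line for each transition $m\to m-1$. The positions and widths of these lines change with temperature, and so they probe the weak interactions between molecules [1,2].

Park, Novotny, Dalal, Hill, and Rikvold [3] analyzed these changes with the finite-temperature moment method [4,5]. They inferred a ferromagnetic exchange $J=-7$ G in Fe₈, competing with an effective dipole field $\Delta=-20$ G. Their fitted sums of squared dipolar couplings were well below the calculated ones, and they left this unexplained. The same scheme was later applied to Mn₄ [6]. We know of no treatment of these easy-axis spectra that goes beyond two moments of the spin-spin interaction.

That scheme identifies the parameters of a fitted curve with moments, and it treats the distribution in $D$ ($D$-strain) separately from the interactions. It also takes the dipolar field to be uniform, and it converts a frequency sweep into a field sweep. Here we calculate the field-swept line itself, for any sample shape, and then apply the fit to it.

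Several of our tools are known. Expanding in coupling over disorder is Anderson's locator method [7]. Dipolar narrowing of inhomogeneous lines was found by Geschwind and Clogston [8], and a peak displaced beyond the collective shift was noted for two-level ensembles in Ref. [9]. Kittel and Abrahams showed that rare close pairs dominate the second moment of a diluted crystal [10]. Field and frequency moments of spin-1/2 magnets were distinguished in Ref. [11]. The multilevel line shape, its error bound, the fit coefficients, and the consequences for Fe₈ and Mn₁₂ are, to our knowledge, new.

Section II recalls the measurements. Section III contains the model and the derivations. Section IV applies them to the two materials, and Sec. V concludes.

## II. Summary of Experimental Findings

We use the following statements from Hill *et al.* [2], and we have not refitted their spectra. Linewidths were obtained from Gaussian fits. The Fe₈ crystal was a rhombic platelet with edge 0.7 mm, acute angle 60°, and thickness 0.17 mm. The Mn₁₂ crystal was a needle.

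As Fe₈ polarizes on cooling at 116.9 GHz, the lines with $m<10$ shift in the direction that indicates a local field *opposing* the applied field, that is, upward. The size of this local field was estimated as about 300 G. The ground-state line, near 0.1 T, moves to *lower* field. It also broadens on cooling, even at 145.9 GHz, where the crystal becomes polarized.

## III. Model

### A. Hamiltonian and absorption

We use the Hamiltonian of Ref. [3], with energies divided by $g\mu_B$ and quoted in gauss. Level $n$ of molecule $j$ has energy $-(D+d_j)n^2-Cn^4-Hn$. The $d_j$ are independent Gaussian variables with zero mean and variance $\sigma_D^2$. Each pair interacts through

$$(J_{jk}+A_{jk})\,\vec S_j\cdot\vec S_k-3A_{jk}S_j^zS_k^z,\qquad A_{jk}=\frac{g\mu_B(3\zeta_{jk}^2-1)}{2r_{jk}^3},$$

where $\zeta_{jk}$ is the direction cosine to the easy axis. Negative $J_{jk}$ is ferromagnetic. As in Ref. [3], transverse anisotropy is omitted and $D$ does not depend on temperature. We also omit lifetime broadening and $g$-strain.

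For resolved lines one keeps the part of the interaction that conserves the number of molecules in each level [5]:

$$V=\sum_{j<k}\Big[K_{jk}S_j^zS_k^z+L_{jk}\sum_n\gamma_n\big(|n,n-1\rangle\langle n-1,n|+{\rm h.c.}\big)\Big].\tag{1}$$

Here $K=J-2A$, $L=J+A$, and $\gamma_n=[S(S+1)-n(n-1)]/2$. The second term is the flip-flop term. The strain is $W=-\sum_jd_j(S_j^z)^2$.

Fix a line $m\to m-1$, and let $u$ be the applied field minus its unperturbed resonant field. Put $q_j=|m-1\rangle\langle m|_j$, $Q=\sum_jq_j$, and $M=\sum_jS_j^z$. Let $|a\rangle$ be the exact eigenstates. They have unperturbed energies $E_a^0$ at $u=0$, and eigenvalues $\epsilon_a$ of $V+W$. A transition $a\to b$ costs $h\nu+u+\epsilon_b-\epsilon_a$, so the absorption is

$$I(u)\propto\frac1{Z(u)}\sum_{ab}e^{-\beta(E_a^0+\epsilon_a-uM_a)}\,|Q_{ba}|^2\,\delta(u-\epsilon_a+\epsilon_b),\tag{2}$$

averaged over the strain. Here $\beta=g\mu_B/k_BT$, and $Z$ is the partition function. Stimulated emission gives only a constant factor at fixed frequency. Note that an interaction which raises the transition energy *lowers* the resonant field.

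In Secs. III B and III C we follow Ref. [3] in replacing the Boltzmann weight by that of the unperturbed product state $\rho_0$, with populations $p_n$. Sections III D and III E go beyond this. Define

$$(X|Y)=\frac{\mathbb E\,{\rm Tr}\,\rho_0X^\dagger Y}{Np_m},\qquad U_0X=[X,W],\qquad U_1X=[X,V],$$

where $\mathbb E$ is the strain average and $N$ is the number of molecules. Since $\rho_0$ commutes with $V$ and $W$, both $U_0$ and $U=U_0+U_1$ are Hermitian in this inner product. The normalized line has the Fourier transform

$$F(t)=\int I(u)e^{iut}du=(Q|e^{iUt}Q).\tag{3}$$

### B. Line shape

Write $\gamma=\gamma_m$, $s=\langle S^z\rangle$, $\hat w=|m\rangle\langle m|-|m-1\rangle\langle m-1|$, and $w=p_m-p_{m-1}$. The longitudinal and transverse mean fields are

$$\phi_j=s\sum_kK_{jk},\qquad\lambda_j=\gamma w\sum_kL_{jk}.$$

A bar denotes an average over $j$. The mean row sums of $J$, $A$, $K$, and $L$ are $J_0$, $\Delta$, $\bar K=J_0-2\Delta$, and $\bar L=J_0+\Delta$. We also put $\Gamma_{KL}=N^{-1}\sum_{jk}K_{jk}L_{jk}$, and likewise $\Gamma_{KK}$, $\Gamma_{LL}$, and $\Gamma=\Gamma_{AA}$.

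The strain gives $U_0q_j=e_jq_j$, where $e_j=-(2m-1)d_j$. Its characteristic function is $\chi(t)=e^{-\sigma^2t^2/2}$, with $\sigma=|2m-1|\sigma_D$. A star denotes convolution on $[0,t]$.

Our first result is that, for $t\ge0$,

$$F=\chi+i(\bar\phi\,t\chi-\bar\lambda\,\chi*\chi)-\sum_{r=1,2,3,+,-}B_r\Theta_r+R,\qquad|R|\le C_S(vt)^3,\tag{4}$$

with $F(-t)=F(t)^*$ and

$$\begin{aligned}
B_1&=\overline{\phi^2}+{\rm Var}(S^z)\,\Gamma_{KK},&\Theta_1&=\tfrac12t^2\chi,\\
B_2&=-2\overline{\phi\lambda}-2\gamma\,{\rm Cov}(S^z,\hat w)\,\Gamma_{KL}+\gamma^2(p_m+p_{m-1})\Gamma_{LL},&\Theta_2&=\tfrac12t\,(\chi*\chi),\\
B_3&=\overline{\lambda^2}-\gamma^2w^2\Gamma_{LL},&\Theta_3&=\chi*\chi*\chi,\\
B_+&=\gamma_{m+1}^2p_{m+1}\Gamma_{LL},\qquad B_-=\gamma_{m-1}^2p_{m-2}\Gamma_{LL}.
\end{aligned}\tag{5}$$

The last two profiles are

$$\Theta_\pm=\int_0^t(t-\tau)\,\chi(t+\alpha_\pm\tau)\,\chi(\alpha_\pm\tau)\,d\tau,\qquad\alpha_\pm=\frac{2m-1\pm2}{2m-1}.$$

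In the error bound, $v$ is the larger of the operator norms of the matrices $K$ and $L$ on $\ell^4$. The constant $C_S$, which we do not evaluate, depends only on $S$. We show below that $v$ is bounded for all crystal sizes and shapes.

**Derivation of the terms.** For arbitrary numbers $x_j$, the commutator with Eq. (1) is

$$U_1\sum_jx_jq_j=\sum_{j\ne k}\Big[q_j\big(x_jK_{jk}S_k^z-x_k\gamma L_{jk}\hat w_k\big)+x_jL_{jk}\big(\gamma_{m+1}O^+_{jk}-\gamma_{m-1}O^-_{jk}\big)\Big],\tag{6}$$

where

$$O^+=|m-1,m+1\rangle\langle m+1,m|,\qquad O^-=|m-2,m-1\rangle\langle m,m-2|.$$

The operators $O^\pm_{jk}$ are eigenoperators of $U_0$ with eigenvalues $e_j+\alpha_\pm(e_j-e_k)$. They are orthogonal to one another and to the terms containing $q_j$. Terms containing different $q_j$ are also orthogonal.

We expand Eq. (3) in $U_1$. Projecting Eq. (6), with $x_j=e^{ie_jt_1}$, onto the $q_j$ gives the first-order term. At second order there are three time intervals with $t_1+t_2+t_3=t$. The terms containing $q_j$ contribute the integrand

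$$-\frac1N\sum_j\mathbb E\,e^{ie_jt_2}\langle Y_j(t_3)Y_j(t_1)\rangle,\qquad Y_j(t)=\sum_k\big(e^{ie_jt}K_{jk}S_k^z-e^{ie_kt}\gamma L_{jk}\hat w_k\big).$$

Each interval carries the strain of one molecule, and there are three cases.

- In the $KK$ terms all three intervals carry $e_j$. This gives $B_1\Theta_1$.
- In the $KL$ terms, and in the $LL$ terms with the same neighbor twice, exactly two intervals share a molecule. The integral is $(t\chi)*\chi=\Theta_2$, with coefficient $B_2$.
- In the $LL$ terms with different neighbors the three strains are independent. This gives $B_3\Theta_3$.

Finally, $\langle O^{+\dagger}O^+\rangle=p_{m+1}p_m$ and $\langle O^{-\dagger}O^-\rangle=p_mp_{m-2}$. These operators therefore give $B_\pm\Theta_\pm$.

**Proof of the error bound.** Apply Duhamel's formula twice from the right and once from the left. The full propagator then stands between two factors of $U_1$. It is unitary, so

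$$|R|\le\frac{t^3}6\,\sup_{t_1}\|U_1e^{iU_0t_1}Q\|\;\sup_{t_1,t_2}\|U_1e^{iU_0t_2}U_1e^{iU_0t_1}Q\|.\tag{7}$$

Each vector in Eq. (7) is a sum of products of couplings times operators $X$ on connected clusters of at most three molecules. The operator norm of $X$ is bounded in terms of $S$ alone. Every $X$ lowers the number of molecules in level $m$ by one. Hence disjoint clusters are orthogonal, and $\langle X^\dagger X\rangle\le3p_m\|X\|_{\rm op}^2$, which cancels the $p_m$ in the inner product.

After the strain average, each coefficient depends only on which site labels coincide. Inclusion–exclusion removes the restriction to distinct sites. Each squared norm is thus $1/N$ times a finite combination, with bounded coefficients, of unrestricted lattice sums over connected multigraphs with $l=2$ or $l=4$ edges. It remains to bound each such sum by $Nv^l$.

By symmetry and interpolation, $K$ and $L$ have norm at most $v$ on $\ell^q$ for $4/3\le q\le4$. In particular, their rows have $\ell^2$ norm at most $v$. An entrywise product of $r\ge2$ such matrices then has absolute row and column sums at most $v^r$. We may therefore merge $r$ parallel edges into one edge of norm at most $v^r$. Three kinds of graph remain.

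- A cycle is the trace of a matrix product, and is at most $Nv^l$.
- For a triangle with a pendant edge, the triangle gives a diagonal element of size at most $v^3$. The pendant edge gives a vector of $\ell^1$ norm at most $Nv$.
- A tree is summed from its leaves toward a root chosen so that each branch has $e\le3$ edges. Use norms averaged over sites. By induction and Hölder's inequality, a branch gives a function whose $\ell^{4/e}$ norm is at most the product of its edge norms. Hölder's inequality at the root then gives $Nv^l$.

Lastly, the dipolar kernel has zero angular mean, so it is bounded on $L^4$ by the Calderón–Zygmund theorem [12]. The lattice kernel differs from its cell average by a summable $O(r^{-4})$ term. Restriction to a finite crystal cannot increase the norm. Thus $v$ is bounded independently of size and shape, although $\sum_k|A_{jk}|$ diverges.

**Moments.** Every $\Theta_r$ starts as $t^2/2$. Equation (4) therefore gives the centroid and the variance for any interaction strength:

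$$\bar u=s\bar K-\gamma w\bar L,\qquad M_2=\sigma^2+\sum_rB_r-\bar u^2.\tag{8}$$

The variance contains the spatial variance of $\phi_j-\lambda_j$. This term is absent from Ref. [3], where translational invariance is used to simplify the lattice sums.

### C. Fitted position and width

Consider a least-squares fit by a Gaussian with free amplitude, center $c$, and standard deviation $\sigma_f$. Eliminating the amplitude shows that the fit maximizes

$$\Phi=\sqrt{\sigma_f}\int F(t)\,e^{-ict-\sigma_f^2t^2/2}dt.$$

Without interactions, $\Phi$ has a nondegenerate maximum at $(0,\sigma)$, and we follow this maximum. The remainder $R$ changes $\Phi$ and its derivatives by $O(v^3/\sigma^3)$. By the implicit function theorem, $c/\sigma$ and $\sigma_f^2/\sigma^2$ below have errors of that order, uniformly in size, shape, and populations.

Set $\sigma=1$ and $\sigma_f^2=1+\delta$. Write Eq. (4) as $F=\chi(1+if_1+f_2)+R$, with $f_1$ odd and $f_2$ even. Through second order,

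$$\Phi\propto(1+\delta)^{1/4}\int e^{-(1+\delta/2)t^2}(1+h)\,dt,\qquad h=f_2+ctf_1-\tfrac12c^2t^2.$$

Stationarity gives

$$c=\frac4{\sqrt\pi}\int_0^\infty tf_1e^{-t^2}dt,\qquad\delta=-\frac8{\sqrt\pi}\int_0^\infty\big(t^2-\tfrac12\big)h\,e^{-t^2}dt.\tag{9}$$

Thus $B_r$ enters $\sigma_f^2$ with the weight

$$\eta_r=\frac8{\sqrt\pi}\int_0^\infty\big(t^2-\tfrac12\big)\chi\,\Theta_r\,dt.$$

The moment method sets every weight to one. Direct integration confirms this for $\eta_1$.

For the shift and for $\eta_2$, note that

$$\chi\cdot(\chi*\chi)=\frac t2\int_{-1}^1e^{-at^2}dx,\qquad a=\frac{3+x^2}4.$$

We have $\int_{-1}^1a^{-3/2}dx=8/3$ and $\int_{-1}^1a^{-5/2}dx=88/27$. The coefficient of $-\bar\lambda$ in $c$ is $\frac12\int a^{-3/2}dx$, so

$$c=s\bar K-\tfrac43\gamma w\bar L,\qquad\eta_2=\tfrac14\int_{-1}^1\big(3a^{-5/2}-a^{-3/2}\big)dx=\tfrac{16}9.\tag{10}$$

For $\eta_3$ we use the Gaussian orthant formula

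$$G(b)=\int_{t_i>0}e^{-[\sum t_i^2+b(\sum t_i)^2]/2}\,d^3t=\frac{(2\pi)^{3/2}}{\sqrt{1+3b}}\Big[\frac18-\frac3{4\pi}\arcsin\frac b{1+2b}\Big].$$

Then $\eta_3=-(8/\sqrt\pi)[2G'(1)+G(1)/2]$. For $\eta_\pm$ we substitute $\tau=xt$. The results are

$$\eta_3=2+\sqrt2\Big(\frac\pi4-\frac32\arcsin\frac13\Big)\approx2.390,\qquad\eta_\pm=\int_0^1(1-x)\big(3a_\pm^{-5/2}-a_\pm^{-3/2}\big)dx,\tag{11}$$

with $a_\pm=1+\alpha_\pm x+\alpha_\pm^2x^2$. For $\alpha_\pm=1$, one finds $\eta_\pm\approx0.41$.

The terms of $h$ containing $c$ add $c^2-2c\bar\phi+2\eta_2c\bar\lambda$ to $\delta$. Collecting all terms gives

$$\begin{aligned}
\sigma_f^2={}&\sigma^2+{\rm Var}_j\phi-2\eta_2{\rm Cov}_j(\phi,\lambda)+\eta_3{\rm Var}_j\lambda-\big(\tfrac{80}{27}-\eta_3\big)\bar\lambda^2\\
&+{\rm Var}(S^z)\,\Gamma_{KK}-2\eta_2\gamma\,{\rm Cov}(S^z,\hat w)\,\Gamma_{KL}\\
&+\gamma^2\big[\eta_2(p_m+p_{m-1})-\eta_3w^2\big]\Gamma_{LL}+\eta_+B_++\eta_-B_-.
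\end{aligned}\tag{12}$$

The subscript $j$ marks variances over the crystal, which come from the nonuniform demagnetizing field.

Equation (10) has a simple meaning. The longitudinal field translates the line, whereas the flip-flop term distorts it and moves its center by more than its centroid. If fitted centers are read as centroids, the exchange obtained is $(11J_0+2\Delta)/9$ instead of $J_0$. This is nonzero even for a purely dipolar crystal.

### D. Nearly polarized crystal

We now allow any interaction strength, and suppose that nearly all molecules are in level $S$.

**Leading order in the density of excited molecules.** For $m\le S-2$, the line comes from one molecule $j$ in level $m$, with all others in level $S$. No flip-flop acts on the initial or the final state. The resonance is exactly at $u=\phi_j+e_j$, with $s=S$.

The energy needed to excite this molecule is a constant plus $(S-m)(u-\phi_j)+d_j(S^2-m^2)$. At resonance this equals a constant plus $d_j(S-m)(S-m+1)$. The interaction has therefore dropped out of the exact Boltzmann factor in Eq. (2). Averaging over $d_j$ gives

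$$I(u)\propto\sum_j\exp\Big[-\frac{(u-\phi_j-u_D)^2}{2\sigma^2}\Big],\qquad u_D=\beta\sigma_D^2(2m-1)(S-m)(S-m+1).\tag{13}$$

For $m=S$ the initial state is the polarized eigenstate, so Eq. (8) is exact with $\gamma=S$ and $w=1$. The centroids are

$$\bar u_m=S(J_0-2\Delta)+u_D\quad(m\le S-2),\qquad\bar u_S=-3S\Delta.\tag{14}$$

It follows that $SJ_0=\bar u_m-u_D-\frac23\bar u_S$. This determines the exchange without knowledge of the sample shape or of any lattice sum.

**Rare neighbors.** Return to Eq. (3), with uniform $\phi_j=\phi$ and $m\le S-3$. The function $F$ is a polynomial in the excited-level populations. Its term linear in $p_n$, for $n\le S-2$, comes from one molecule in level $m$ and one in level $n$. Neither can flip-flop with the background, so the problem closes exactly on this pair. The change in the line is

$$\delta I=\frac{p_n}N\sum_{j\ne k}\big(I^{n}_{jk}-I^0\big),$$

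where $I^n_{jk}$ is the normalized pair spectrum and $I^0$ is the strain Gaussian.

Without strain, the pair eigenstates are product states or symmetric and antisymmetric combinations. The pair lines lie at

$$u-\phi=K_{jk}(n-S)+L_{jk}\tau_n.\tag{15}$$

For the four resonant levels $n=m+1,\ m,\ m-1,\ m-2$, one has $\tau_n=\pm\gamma_{m+1},\ -\gamma_m,\ +\gamma_m,\ \pm\gamma_{m-1}$, with equal weights for the two signs. Otherwise $\tau_n=0$. Strain moves these lines by amounts bounded independently of the couplings.

Taking the Fourier transform in Eq. (9) gives the linear response of the fitted width:

$$\delta\sigma_f^2=\sigma^2\int b\Big(\frac{u-\phi}\sigma\Big)\delta I\,du,\qquad b(x)=4\sqrt2\,\big(x^2-\tfrac12\big)e^{-x^2/2}.\tag{16}$$

The average of $b$ over $I^0$ vanishes, and $|b|\le8\sqrt2\,e^{-5/4}<3.25$. At this order, *one neighbor in level $n$ changes $\sigma_f^2$ by less than $3.25\,p_n\sigma^2$, however strong its coupling.* By dominated convergence, the change tends to zero as the displacements in Eq. (15) become large. Its contribution to the second moment, in contrast, grows as the square of the displacement.

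### E. Thermal correction to the centroid

Let $\delta$ denote deviations from averages in $\rho_0$. To first order, the exact weight in Eq. (2) is $\rho_0[1+\beta u\,\delta M-\beta\,\delta(V+W)]$. The term in $\delta M$ describes the change of the populations during the sweep. It is of the same order as the usual correlation term. The centroid changes by

$$\delta\bar u=\beta\big[(X|X\,\delta M)-(Q|XP)\big],\qquad X=(U-\bar u)Q,\qquad P=\delta(V+W)-\bar u\,\delta M.$$

Inserting $\delta M$ differentiates the populations according to $\dot p_n=(n-s)p_n$. The first term is therefore $(m-s)M_2+\dot M_2$.

For the second term, define

$$a_j=\phi_j-\lambda_j-\bar u,\qquad y_{jk}=K_{jk}\delta S_k^z-\gamma L_{jk}\delta\hat w_k,\qquad C_{jk}=\langle\delta S^z_k\,y_{jk}\rangle.$$

By Eq. (6), $X$ consists of $(a_j+e_j)q_j$, of $q_jy_{jk}$, and of the $O^\pm$ terms. The operator $P$ has three parts.

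- The one-site part is $\sum_j[(\phi_j-\bar u)\delta S_j^z-d_j\delta(S_j^z)^2]$. It contracts with $q_j^\dagger q_j$ or with $y_{jk}$.
- The part $K_{jk}\delta S_j^z\delta S_k^z$ contracts with $q_j^\dagger q_jy_{jk}$.
- The flip-flop part contracts with $q_j^\dagger q_k$, $q_j^\dagger q_ky_{kj}$, and $q_j^\dagger O^+_{jk}$.

All other traces vanish. Adding these contributions gives

$$\begin{aligned}
\frac{\delta\bar u}\beta={}&(m-s)\big(M_2-\overline{a\phi}\big)+\dot M_2-(2m-1)\sigma_D^2\big(m^2-\langle(S^z)^2\rangle\big)-B_+\\
&-\frac1N\sum_{jk}\Big\{\big[\phi_k-\bar u+(m-s)K_{jk}\big]C_{jk}+\gamma p_{m-1}L_{jk}\big[a_k+y_{jk}(m-1)\big]\Big\},
\end{aligned}\tag{17}$$

where $y_{jk}(m-1)$ is the value of $y_{jk}$ in level $m-1$. This holds for any shape and any ratio $v/\sigma$. As checks, it reduces to $u_D$ under the conditions of Eq. (13), and it vanishes for spins 1/2 with isotropic exchange alone.

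## IV. Results and Discussion

Equations (10) and (12) require the strain to dominate. This is a reasonable description of the broad Mn₁₂ lines, but it is marginal for Fe₈. Our two main conclusions for Fe₈ therefore use Sec. III D instead.

### A. Fe₈

#### 1. line shifts

For $m=8$ at 2 K, $u_D$ is about 1 G and can be ignored. By Eq. (14), an opposing local field of about 300 G then means

$$J_0-2\Delta\approx+30\ {\rm G}.\tag{18}$$

The quantity $\Delta$ need not be fitted. For point dipoles with the easy axis along $a$, Garanin and Chudnovsky [13] give

$$2\Delta=\frac{g\mu_B}{v_0}\big(8.261-4\pi\bar N_{zz}\big)=\big(77.7-118.3\,\bar N_{zz}\big)\ {\rm G}.$$

Here $v_0=1971$ Å³, and $\bar N_{zz}$ is the volume-averaged demagnetizing factor.

For a platelet of thickness $\ell$, this factor is largest along the normal. Its local value in that direction is the solid angle subtended by the two faces, divided by $4\pi$. A face subtends no more than a centered disk of equal area, which here has radius $r_0=0.368$ mm. Maximizing over the depth of the point gives

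$$\bar N_{zz}\le1-\frac{\ell}{2\sqrt{\ell^2+r_0^2}}=0.79.$$

Hence $2\Delta>-16$ G for every orientation of the easy axis in the platelet. Equation (18) then gives

$$J_0\gtrsim+14\ {\rm G}.\tag{19}$$

*Within this model the exchange is antiferromagnetic.* The value $J_0=6J=-42$ G of Ref. [3] would move the excited lines to lower field by at least 260 G. Excluding that value requires only the direction of the observed shift.

The choice of reference temperature does not change this conclusion. For $m=8$ at 30 K, $s=2.0$ and $\gamma w=0.37$. The centroid then moves by $8.4J_0-15.6\Delta$ between 30 K and saturation. Reading 300 G as this difference gives $J_0\gtrsim21$ G.

Reference [3] describes negative $J$ as raising the resonant fields of the excited lines, and negative $\Delta$ as lowering those of all lines. Equation (14) gives the opposite in both cases. Indeed, a ferromagnetic molecular field adds to the applied field, so resonance comes earlier in the sweep. The signs described in Ref. [3] are those of a frequency shift. A sign may have been lost in the conversion to field, but we cannot confirm this because the final formula is not printed there.

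The ground-state line gives supporting evidence. At 116.9 GHz and 2 K, the main populations are $p_{10}=0.748$, $p_9=0.045$, $p_{-10}=0.188$, and $p_{-9}=0.013$. Equation (8) becomes

$$\bar u=-1.1J_0-18.8\Delta.$$

The parameters of Ref. [3] give about $+420$ G, whereas the line is observed to move down.

The thermal correction is appreciable for this line. For $J=0$, a uniform dipolar field, $\Gamma=500$ G², and $\sigma_D=0.0064D$, Eq. (17) gives $-136$ G from the terms in $\Gamma$ and $+18$ G from the strain, plus a nonnegative term in $\Delta^2$. This cannot cancel 420 G, but it contributes to the downward drift left unexplained in Ref. [2]. We give this line less weight, since a partly polarized environment skews it.

Equation (19) depends on the point-dipole model. The excited lines cannot distinguish antiferromagnetic exchange from a weakening of the nearest dipolar couplings by the finite size of the molecules. In either case they give no evidence for ferromagnetic exchange. The ferromagnetic order predicted [14] and later observed [15] in Fe₈ is then driven by the dipolar interaction, with the short-range correction opposing it.

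#### 2. linewidths

Reference [3] calculated $\Gamma=500$ G², but fitted 103 G² without exchange and 86 G² with it. We compare with the first fit, and so set $J=0$. The two neighbors along $a$, at 10.52 Å, have $A\approx15$ G for the easy-axis direction used there. They supply 450 G² of the calculated sum.

Consider the line $m=4$, for which $\sigma=96$ G. When one of these neighbors occupies a resonant level, Eq. (15) places the pair lines between 525 and 1020 G from the center, more than $5\sigma$ away. At linear order in the resonant populations, Eq. (16) limits their effect on $\sigma_f^2$ to less than one tenth of their second moment.

These rare configurations nevertheless dominate the second moment. At 10 K the four resonant levels hold 2.2% of the molecules and supply 87% of the spin-spin part of $M_2$. Removing their contribution for the two closest neighbors leaves

$$\Gamma_{\rm eff}\approx(500-0.87\times450)\ {\rm G}^2\approx110\ {\rm G}^2.$$

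The same count at 20 K gives about 140 G². These numbers are estimates, because levels 9 and 8 are not rare and because $\Gamma_{\rm eff}$ varies from line to line. They reproduce the size of the discrepancy with no adjustable parameter.

For the ground-state line of a saturated crystal, Eq. (12) becomes

$$\sigma_f^2-\sigma^2\approx1350\,{\rm Var}_j\Big(\sum_kA_{jk}\Big)-61\,\Gamma_{LL}-57\,\bar L^2.$$

At this order the interactions *narrow* the line of an ellipsoid, and only the shape term broadens it. A spread of 0.1 in the local demagnetizing factor gives a shape term of about $(220\ {\rm G})^2$, comparable to $\sigma^2=(260\ {\rm G})^2$. This term grows on cooling. We have not shown that it accounts for the broadening at 145.9 GHz, and that question remains open.

### B. Mn₁₂

For $m=6$, the strain width is $\sigma\approx840$ G and the largest $\gamma_6A_{jk}$ is about 380 G, so we use Eq. (12). The weights $\eta_2>1$ and $\eta_\pm<1$ largely compensate each other between 10 and 40 K at 189 GHz. A moment fit should therefore return roughly the true $\Gamma$. Yet Ref. [3] fitted 203 G² and quoted a calculated value of 397 G².

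We have re-evaluated the sum for the body-centered tetragonal lattice, with $a=17.319$ Å and $c=12.388$ Å [13], and $g=1.94$. The shells within 25 Å are listed below.

| Neighbor | Number | Contribution to $\Gamma$ (G²) |
|---|---|---|
| $(0,0,1)$ | 2 | 179.1 |
| $(\frac12,\frac12,\frac12)$ | 8 | 14.7 |
| $(1,0,0)$ | 4 | 12.0 |
| $(1,0,1)$ | 8 | 0.0 |
| $(\frac12,\frac12,\frac32)$ | 8 | 6.3 |
| $(1,1,0)$ | 4 | 1.5 |
| $(0,0,2)$ | 2 | 2.8 |

These add to 216 G², and a continuum estimate of the remaining shells adds 9 G². Thus $\Gamma\approx225$ G², within about 10% of the fitted value. We could not reproduce 397 G².

## V. Conclusion

We have replaced the two-moment description of these EPR spectra by a calculation of the line shape. Equation (4) holds for all populations and sample shapes, with an error uniform in the crystal size. It shows that a Gaussian fit weights the flip-flop shift by 4/3, and the flip-flop contributions to the squared width by factors between about 0.4 and 2.4. Equations (13)–(16) hold to all orders in the couplings near full polarization, and Eq. (17) gives the first thermal correction to the centroid in a field sweep.

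For Fe₈, the reported shifts reverse the previously inferred sign of the exchange: the point-dipole model gives $J_0\gtrsim+14$ G in place of $-42$ G. A precise value would require the original spectra. The centroids of the ground-state line and one excited line, both measured in a polarized crystal, would supply it through Eq. (14). The small fitted dipolar sums can be understood from rare resonant neighbors in Fe₈ and from a corrected lattice sum in Mn₁₂.
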